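\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On Computing Large Distinguishing Numbers of Arbitrary Graphs:\\ One Extra Label Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A labeling of the vertices of a graph $G$ is \emph{distinguishing} when every non-identity automorphism changes some label. The \emph{distinguishing number} $D(G)$ is the fewest labels that such a labeling can use. We give a deterministic polynomial-time algorithm that finds, for an arbitrary graph $G$, a distinguishing labeling with at most $\max\{D(G),k_0\}+1$ labels, where $k_0$ is an absolute constant. Thus every sufficiently large distinguishing number can be narrowed down efficiently to two consecutive values. The algorithm needs neither the automorphism group of $G$ nor an isomorphism test for $G$. The extra label cannot be saved unless graph rigidity can be tested in polynomial time.
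\end{abstract}

\section{Introduction}

A $k$-labeling of a graph $G$ gives each vertex a label from $[k]=\{1,\dots,k\}$. We call it \emph{distinguishing} if no automorphism of $G$ other than the identity preserves it, and we write $D(G)$ for the least $k$ that admits a distinguishing $k$-labeling. Babai~\cite{Ba77} considered such labelings for trees. Albertson and Collins~\cite{AC} defined $D(G)$ and asked how hard it is to compute.

For general graphs, Russell and Sundaram~\cite{RS} placed the problem of deciding $D(G)\le k$ in the class AM. Efficient algorithms are known for particular families, among them forests~\cite{AD,Ch06}, planar graphs~\cite{ACD} and interval graphs~\cite{Ch09}; see also~\cite{CL}. They follow a decomposition of the graph, test its parts for isomorphism, and count the inequivalent distinguishing labelings of each part. This led Arvind, Cheng and Devanur~\cite{ACD} to ask whether $D(G)$ can be computed efficiently on every family that has an efficient isomorphism test. Some hypothesis of this kind seems unavoidable, because $D(G)=1$ exactly when $G$ is \emph{rigid} (has no non-trivial automorphism), and no polynomial-time test for rigidity is known. For the same reason, we do not know how to check efficiently that a given labeling is distinguishing.

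Our main result is that, once $D(G)$ is large, one extra label removes the need for any hypothesis.

\begin{theorem}\label{main}
There are an absolute constant $k_0$ and a deterministic polynomial-time algorithm that, given a graph $G$ and an integer $k\ge k_0$, either correctly reports that $D(G)>k$ or returns a distinguishing $(k+1)$-labeling of $G$. Consequently, a distinguishing labeling with at most $\max\{D(G),k_0\}+1$ labels can be found in polynomial time for every graph $G$.
\end{theorem}

The statement is analogous to Vizing's theorem on edge colorings. It answers the question of~\cite{ACD} to within one label when $D(G)\ge k_0$, and to within an additive constant always, for the family of all graphs. The same proof covers directed and edge-colored graphs. For each fixed $k\ge2$, deciding $D(G)\le k$ exactly is at least as hard as testing rigidity (Theorem~\ref{tight}). Our value of $k_0$ is enormous and we have not tried to reduce it, so the algorithm is of theoretical interest only.

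We know of no earlier polynomial-time approximation guarantee for $D(G)$ on general graphs. The closest published estimate is due to Duyan, Halasi and Mar\'oti~\cite{DHM}: a transitive group $A$ of degree $n>1$ has distinguishing number between $|A|^{1/n}$ and $48|A|^{1/n}$. Together with Babai's isomorphism algorithm~\cite{Ba16}, this determines $D(G)$ within a factor of $48$ for vertex-transitive graphs in quasipolynomial time. An alternative between two consecutive values appears in the formulas for Cartesian products of two complete graphs~\cite{FI,IJK}.

The proof has two halves. In the first, we look for \emph{twins} and for \emph{bundles}, which are large families of interchangeable sets with $O(\log n)$ vertices each. Both can be found without knowing $Aut(G)$. We count their labelings and replace them by a few vertices that have their own supplies of labels. In the second half, we show that there is no other obstacle: when no twins or bundles are left, a distinguishing labeling always exists and can be built recursively.

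Several ingredients come from earlier work. Counting interchangeable parts by a binomial coefficient is the method of~\cite{AD,Ch06,ACD}, and telling columns apart by their label counts appears in~\cite{FI}. Carrying many inequivalent labelings up a hierarchy of blocks is a standard device for permutation groups~\cite{Se,DHM}. We replace groups by the coherent configurations of Weisfeiler and Leman~\cite{WL} and use an argument of Babai~\cite{Ba81} about primitive configurations. Splitting a structure along its non-dominant colors is familiar from isomorphism testing~\cite{KSS,Ba16}.

Section 2 sets up notation and background. Sections 3 and 4 contain the two halves of the proof, and Section 5 gives consequences and an open problem. Throughout, $n$ is the number of vertices of the input graph, and ``polynomial'' means polynomial in $n$ with an exponent that does not depend on $k$. Logarithms are to base $2$. We put
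\[ t_0=2^{200},\qquad k_0=2^{7000}, \]
and fix $k$ with $k_0\le k\le n$. (For $k>n$ we can give all vertices different labels.)

\section{Basic notions}

A \emph{structure} $G=(V,\chi)$ consists of a set $V$ of at most $n$ \emph{points} and a \emph{color} $\chi(x,y)$ for each ordered pair of points, including the pairs $(x,x)$. We require that $\chi(x,y)$ determine $\chi(y,x)$. A graph is a structure with three colors. A directed or edge-colored graph becomes a structure when $\chi(x,y)$ records both $(x,y)$ and $(y,x)$. Colors belong to the structure, whereas labels are ours to choose.

A \emph{weight function} is a map $w:V\to[n]$ such that $w(x)$ is determined by $\chi(x,x)$. A \emph{$w$-labeling} gives each point $x$ a label from $[w(x)]$. The extra label is tracked by the operation
\[ a^+=\max\{\,k+1,\ \lceil (1+1/k)\,a\rceil\,\}. \]
Note that $k^+=k+1$. We write $w^+(x)=w(x)^+$ and $w^+(B)=\prod_{x\in B}w^+(x)$. A set $B$ is \emph{light} if $w^+(B)\le n^{20}$. A light set has at most $\log n$ points, and all its $w^+$-labelings can be listed in polynomial time.

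We call $(G',w')$ a \emph{reduction} of $(G,w)$ if $G'$ has fewer points than $G$ and the following hold.
\begin{itemize}
\item[(R1)] If $G$ has a distinguishing $w$-labeling, then $G'$ has a distinguishing $w'$-labeling.
\item[(R2)] Any distinguishing $w'^+$-labeling of $G'$ can be converted in polynomial time into a distinguishing $w^+$-labeling of $G$.
\end{itemize}
When a construction produces weights above $n$, we lower them to $n$ without comment. This preserves (R1), since labels can be renamed among the points of each diagonal color. It preserves (R2), since $a\mapsto a^+$ is monotone.

Babai~\cite{Ba16} proved that isomorphism of $N$-vertex graphs can be tested in time $\exp((\log N)^{O(1)})$. A structure on $m$ points can be encoded as a graph on $m^{O(1)}$ vertices, so we have the following.

\begin{fact}\label{smalliso}
For structures with $O(\log n)$ points, we can test isomorphism, find an isomorphism, and test rigidity in time polynomial in $n$.
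\end{fact}

\subsection{Coherent configurations}

For a binary relation $R$, let $R(x)=\{z:(x,z)\in R\}$. A \emph{coherent configuration} $\X$ on a set $W$ is a partition of $W\times W$ into \emph{basis relations} with three properties. The diagonal is a union of basis relations. The converse $R^{-1}$ of a basis relation is a basis relation. Finally, for basis relations $R$ and $S$, the number of points $z$ with $(x,z)\in R$ and $(z,y)\in S$ depends only on the basis relation containing $(x,y)$.

Any union of basis relations is called a \emph{relation of $\X$}. The basis relations on the diagonal partition $W$ into \emph{fibers}, and $\X$ is \emph{discrete} if all fibers are single points. We use the following standard facts~\cite{WL,CP}.

\begin{itemize}
\item[(C1)] Each basis relation lies in $Y\times Y'$ for some fibers $Y,Y'$. The relations of $\X$ are closed under composition and transitive closure, and distances in the graph of a symmetric relation are constant on basis relations. If $R$ is a relation and $Z$ is a union of fibers, then $|R(x)\cap Z|$ depends only on the fiber of $x$. In particular, for $R\subseteq Y\times Y'$ all $x\in Y$ have the same \emph{valency} $|R(x)|$.
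\item[(C2)] Every structure, labeled or not, has a \emph{closure}: the coarsest coherent configuration that refines its colors and labels. The Weisfeiler--Leman algorithm computes the closure, with canonical names for its basis relations, in polynomial time. Automorphisms preserve every basis relation of the closure. Hence a structure with discrete closure is rigid, and two such structures can be tested for isomorphism in polynomial time.
\item[(C3)] A \emph{parabolic} on a fiber $Y$ is an equivalence relation on $Y$ that is a relation of $\X$. Its classes have equal size, and it is \emph{proper} if it has at least two classes. The images of the basis relations in $Y\times Y$ form a coherent configuration with one fiber on the set of classes, called the \emph{quotient}. The quotient by a maximal proper parabolic is \emph{primitive}, meaning that its only proper parabolic is equality.
\end{itemize}

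A maximal proper parabolic on a fiber with at least two points can be found greedily: start from equality, and adjoin basis relations as long as the equivalence relation they generate stays proper.

The next lemma is a weak form of a result of Babai~\cite{Ba81}. We include the short proof.

\begin{lemma}\label{babai}
Consider a primitive coherent configuration with $t\ge4$ points and at least three basis relations. Let $\delta(x,x')$ count the points $z$ for which $(x,z)$ and $(x',z)$ lie in different basis relations. Then $\delta(x,x')\ge t^{1/4}$ whenever $x\ne x'$.
\end{lemma}

\begin{proof}
The function $\delta$ is a metric and is constant on basis relations. Let $M$ be a non-diagonal basis relation of largest valency, and let its complement $T$ have valency $\rho$. We claim that $\rho\ge\sqrt t$. This is clear if $\rho\ge t/2$. Otherwise $M$ is symmetric, so $T$ is reflexive and symmetric. It is neither equality nor the full relation, so by primitivity it is not transitive. Then $TT$ meets $M$, and therefore contains both $M$ and $T$. Thus $\rho^2\ge t$.

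For fixed $x$ and $z$, at least $\rho$ points $x''$ have $(x'',z)$ and $(x,z)$ in different basis relations. By averaging, some pair has $\delta\ge\rho$. Now let $S$ be the basis relation containing $(x,x')$. The graph $S\cup S^{-1}$ is connected; let $\Delta$ be its diameter. The triangle inequality gives $\rho\le\Delta\,\delta(x,x')$. Every point on a shortest path of length $\Delta$ has different distances from the first two points of that path, so $\delta(x,x')\ge\Delta$. Hence $\delta(x,x')^2\ge\rho\ge\sqrt t$.
\end{proof}

\section{Removing twins and bundles via counting}

Two disjoint non-empty sets $B,B'$ are \emph{exchangeable} if some automorphism maps $B$ onto $B'$ and fixes every point outside $B\cup B'$. Two points are \emph{twins} if they are exchangeable as singletons. A \emph{bundle} is a family of $t\ge3$ pairwise exchangeable sets, called its \emph{rows}. If the rows have $m$ points each, the bundle is \emph{long} when
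\[ t\ \ge\ \tau(m):=\max\{k^{3/2},\,m^{10}\}. \]
A bundle is \emph{light} if its rows are. We say that $(G,w)$ is \emph{irreducible} if it has no twins and no long light bundle. In this section we show that every other weighted structure can be rejected or reduced.

\begin{lemma}\label{twins}
If $G$ has twins, then in polynomial time we can either establish that $G$ has no distinguishing $w$-labeling or compute a reduction of $(G,w)$.
\end{lemma}

\begin{proof}
The points fall into classes of mutual twins, and every permutation of a class is an automorphism. A distinguishing labeling is therefore injective on each class. If some class has $t$ points of weight $a<t$, we reject.

Otherwise let the classes be the points of $G'$. A pair of distinct classes inherits its color from $G$. The diagonal color of a class records its size and the colors inside it. A class of $t$ points of weight $a$ receives weight $\binom at$. A labeling of $G$ that is injective on the classes is distinguishing if and only if labeling each class by its set of labels distinguishes $G'$. This gives (R1).

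For (R2), it suffices to check that $\binom{a^+}{t}\ge\binom at^+$. Since $1\le t\le a<a^+$, we have $\binom{a^+}t\ge a^+\ge k+1$ and $\binom{a^+}t\big/\binom at\ge a^+/a\ge1+1/k$.
\end{proof}

\subsection{Recognizing bundles}

\begin{lemma}\label{shape}
Let $B=B_1,B_2,\dots,B_t$ be the rows of a bundle. There are bijections $u\mapsto u_i$ from $B$ to $B_i$, with $u_1=u$, such that for every $\pi\in S_t$ the map $u_i\mapsto u_{\pi(i)}$, extended by the identity, is an automorphism.
\end{lemma}

\begin{proof}
For $i>1$, let $g_i$ exchange $B_1$ and $B_i$, and put $u_i=g_i(u)$. For distinct $i,j>1$, the automorphism $g_ig_jg_i^{-1}$ sends each $u_i$ to $u_j$ and fixes all points outside $B_i\cup B_j$. So for all $i\ne j$,
\[ \chi(u_i,v_i)=\chi(u_j,v_j),\qquad \chi(u_i,z)=\chi(u_j,z)\quad\text{for }z\notin B_i\cup B_j. \]
As $t\ge3$, we can pass between any two ordered pairs of distinct indices by changing one index at a time. Hence $\chi(u_i,v_j)$ is the same for all $i\neq j$, and the lemma follows.
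\end{proof}

Let $U$ be the union of the rows; we also use $U$ to name the bundle. Put $x\in B_i$ and $y\in B_j$ in the same \emph{column} if $\chi(x,z)=\chi(y,z)$ for all $z\notin B_i\cup B_j$. By Lemma~\ref{shape} and the presence of a third row, $u_i$ and $v_j$ are in the same column exactly when $u_1$ and $v_1$ are. So the columns partition $U$. If $x\in U$ and $z$ is outside the row of $x$, then $\chi(x,z)$ depends only on $z$ and the column of $x$. If also $z\in U$, it depends only on the two columns.

An \emph{isomorphism of bundles} is a color-preserving bijection that maps rows to rows and columns to columns. Let $L$ be the group of permutations of $B$ that preserve $\chi$ and each column. The isomorphisms from $U$ to itself that preserve each column form the wreath product $\Lambda=L\wr S_t$. Each of them, extended by the identity, is an automorphism of $G$.

\begin{lemma}\label{find}
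In polynomial time we can decide whether $(G,w)$ has a long light bundle. If it does, we can find a non-empty family $\U$ of disjoint, pairwise isomorphic, long light bundles that is permuted by $Aut(G)$, together with isomorphisms between its members.
\end{lemma}

\begin{proof}
For each $m\le\log n$ we define a digraph $H_m$ on $V$. Say that $u'$ is \emph{near} $u$ if $\chi(u,z)\ne\chi(u',z)$ for at most $2m$ points $z$. Draw an arc from $u$ to $z\ne u$ if at most $m$ of the points $u'$ near $u$ satisfy $\chi(u',z)=\chi(u,z)$. An \emph{$m$-candidate} is a light strong component of $H_m$ with $m$ points.

The $m$-candidates are disjoint, so the conjugation in Lemma~\ref{shape} shows that they fall into classes of mutually exchangeable sets. To test whether $B$ and $B'$ are exchangeable, mark each point of $B\cup B'$ with its colors to the outside and apply Fact~\ref{smalliso}. Every class with at least $\tau(m)$ members is a long light bundle, and $Aut(G)$ permutes these classes.

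If there is such a class, choose one and let $\U$ consist of the classes of $m$-candidates isomorphic to it. Colors between different rows depend only on columns. Hence two bundles with equally many rows are isomorphic if and only if their restrictions to two rows are, and Fact~\ref{smalliso} applies again.

It remains to show that such a class exists whenever there is a long light bundle. Choose a long light bundle $B_1,\dots,B_t$ whose row size $m$ is least. Then $t-2>2m$. Call distinct $u,z\in B_1$ \emph{linked} if $\chi(u_1,z_1)\ne\chi(u_2,z_1)$. This relation is symmetric by Lemma~\ref{shape}. We claim that the arcs of $H_m$ leaving $u\in B_1$ go exactly to the points linked to $u$.

All the points $u_j$ are near $u$. Suppose that $z\ne u$ is outside $B_1$, or is in $B_1$ but not linked to $u$. Then $\chi(u_j,z)=\chi(u,z)$ for at least $t-2>m$ indices $j$, so there is no arc to $z$.

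Suppose instead that $z$ is linked to $u$, and let $u'\notin B_1$ be near $u$. At least $t-2$ indices $j>1$ have $u'\notin B_j$. For each of them, $\chi(u',z_j)=\chi(u',z_1)$ and $\chi(u,z_j)=\chi(u_2,z_1)$. Since $t-2>2m$, nearness forces $\chi(u',z_1)=\chi(u_2,z_1)\ne\chi(u,z_1)$. So only points of $B_1$ can be near $u$ and agree with $u$ at $z$, and there is an arc to $z$. This proves the claim.

If the links did not connect $B_1$, then the $t$ copies of one of their components would be pairwise exchangeable. They would form a long light bundle with smaller rows. Hence $B_1$ is an $m$-candidate, and so are the other rows.
\end{proof}

\subsection{Replacing a bundle by its columns}

\begin{theorem}\label{collapse}
If $(G,w)$ has a long light bundle, then in polynomial time we can either establish that $G$ has no distinguishing $w$-labeling or compute a reduction of $(G,w)$.
\end{theorem}

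\begin{proof}
Take $\U$ from Lemma~\ref{find}. Fix $U\in\U$, with $t$ rows of size $m$ and with columns numbered $1,\dots,f$, where $f\le m$. Identify every member of $\U$ with $U$ by a fixed isomorphism. This numbers its columns as well.

A \emph{type} is an $L$-orbit of $w^+$-labelings of $B$ that no non-trivial element of $L$ preserves. A labeling of $U$ is preserved only by the identity of $\Lambda$ if and only if its rows carry $t$ different types. Two such labelings are equivalent under $\Lambda$ if and only if they carry the same set of types. Since $B$ is light, we can list all types in polynomial time using Fact~\ref{smalliso}.

A label on $x$ is \emph{new} if it exceeds $w(x)$, and a type is \emph{old} if it has no new label. Let $N$ be the number of old types. If $N<t$, we reject. Otherwise put $\ell=\binom Nt$, and let $a$ be the least integer with $\binom af\ge\ell$.

Form $G'$ by replacing each bundle of $\U$ with $f$ points, one for each column. These points get a fresh diagonal color and weight $a$. Pairs of distinct columns of the same bundle get another fresh color. All other colors and weights are inherited from $G$.

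\smallskip
\emph{Proof of (R1).} Fix an injection from the $t$-sets of old types to the $f$-subsets of $[a]$. A distinguishing $w$-labeling $\phi$ of $G$ puts a $t$-set of old types on each bundle of $\U$. Label column $j$ of that bundle with the $j$th smallest element of the corresponding subset, and keep $\phi$ on the other points.

Let $g'$ be an automorphism of $G'$ preserving this labeling. It maps the columns of each $U'\in\U$ to those of some $U''\in\U$ with the same set of types, and it sends column $j$ to column $j$. This map on columns is induced by an isomorphism $U'\to U''$ that preserves $\phi$. Together with $g'$ on the other points, these isomorphisms form an automorphism of $G$ that preserves $\phi$. So $g'$ is the identity.

\smallskip
\emph{Counting.} Let $T_j$ be the set of types that have exactly one new label, located in column $j$. We claim that $|T_j|\ge N/k$. Fix $x\in B$ in column $j$. The $N|L|$ labelings of old type have at least $N|L|/w(x)$ different restrictions to $B\setminus\{x\}$. Each restriction can be extended by at least $w(x)/k$ new labels at $x$. An element of $L$ that preserves such an extension fixes $x$. It therefore preserves the original labeling and is trivial. The claim follows.

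Put $s_j=4+j$ and $s=s_1+\dots+s_f$. A set of $t$ types is \emph{standard} if it consists of $s_j$ members of $T_j$ for each $j$ and of $t-s$ old types. Because the bundle is long, we have
\[ km\le t^{23/30},\qquad 5f\le s\le 5m^2\le t/2,\qquad s_j\le5m\le N/k. \]
It follows that $\binom{|T_j|}{s_j}\ge(N/(5km))^{s_j}$ and $\binom N{t-s}\ge\ell\,(t/(2N))^s$. So the number of standard sets is at least
\[ \ell\Bigl(\frac{t}{10km}\Bigr)^{s}\ \ge\ \ell\,t^{s/5}\ \ge\ \ell\,t^f. \]
On the other hand, $a\le\lceil f\ell^{1/f}\rceil\le2m\ell^{1/f}$, so $a^+\le2ka\le t\,\ell^{1/f}$. Thus there are at least $(a^+)^f$ standard sets.

\smallskip
\emph{Proof of (R2).} Let $\psi$ be a distinguishing $w'^+$-labeling of $G'$. It gives each bundle a vector in $[a^+]^f$, and at most $n$ vectors occur. Assign different standard sets to different vectors. Label the rows of each bundle by representatives of the types in its set, and keep $\psi$ on the other points.

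Let $g\in Aut(G)$ preserve the resulting labeling. It permutes $\U$, so it induces an automorphism $g'$ of $G'$. Suppose that $g(U')=U''$. In every bundle, column $j$ contains exactly $s_j$ new labels, so $g$ sends column $j$ to column $j$. Under our identifications it acts as an element of $\Lambda$. Hence $U'$ and $U''$ carry the same standard set and have the same vector. This shows that $g'$ preserves $\psi$, so $g'$ is the identity. Now $g$ fixes the points outside the bundles and acts on each bundle as an element of $\Lambda$. The rows of a bundle carry different types, so $g$ is the identity.
\end{proof}

\noindent\emph{Example.} In $K_m\,\square\,K_t$ with $m\ge2$, $t\ge3$ and $w\equiv k$, the $t$ copies of $K_m$ form a bundle with $m$ columns. Here $L$ is trivial and $N=k^m$, so the rejection test is $t>k^m$. Passing this test does not guarantee a distinguishing $k$-labeling, because the columns can still be permuted~\cite{FI}. The new labels in a standard set remove exactly these symmetries.

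\section{Labeling irreducible structures via recursion}

We now show that an irreducible structure always has a distinguishing $w^+$-labeling. Let $p$ be a prime with $t_0<p<2t_0$, and let $d=60$. A \emph{signal} is an element of $\Z_p\times\Z_2^d\times\{0,1\}^d$. There are fewer than $2^{321}$ signals, and $w^+(x)>k_0$. We may therefore take the label of $x$ to be a pair consisting of a signal and a number in $[q(x)]$, where
\[ q(x)=\lfloor w^+(x)/2^{321}\rfloor\ \ge\ w^+(x)^{0.95}. \]
Such pairs are encoded as integers in $[w^+(x)]$ by one rule that does not depend on $x$.

The \emph{content} of a labeled set is the sum of its signals, taken in $\Z_p\times\Z_2^d\times\Z^d$. We denote its components by $(\alpha,\beta,\gamma)$. Contents are useful because they can be compared without knowing anything about the inside of a set. Our recursion prescribes the contents of large sets first and then divides them among smaller sets.

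Put $\lambda(y)=\lfloor\max\{0,\,y/2-\sqrt y\}\rfloor$. A content is \emph{admissible} for a set of size $y$ if every coordinate of $\gamma$ lies between $\lambda(y)$ and $y-\lambda(y)$. For a single point, the admissible contents are the signals.

\begin{lemma}\label{split}
Given a partition of a set and an admissible content for the set, we can write this content as a sum of admissible contents for the parts. The components $\alpha$ and $\beta$ may be divided in any way.
\end{lemma}

\begin{proof}
The function $\max\{0,y/2-\sqrt y\}$ is convex and vanishes at $0$, so it is superadditive. Hence $\lambda$ is superadditive, and the sum of the integer intervals $[\lambda(y_i),y_i-\lambda(y_i)]$ contains the interval for $\sum_i y_i$.
\end{proof}

\subsection{Breaking a parabolic}

Let $E$ be a proper parabolic on a fiber $Y$ of a coherent configuration $\X$. Suppose that each class of $E$ has been assigned a content. Call a coherent configuration $\Y$ \emph{informed} if it refines $\X$ and, for $x\in Y$, the content of the class of $x$ depends only on the $\Y$-fiber of $x$. The assignment \emph{breaks} $E$ if, in every informed $\Y$, each class of $E$ is a union of fibers. For example, any assignment of pairwise different contents breaks $E$.

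We call $E$ \emph{breakable} if, from any admissible content for $Y$, we can compute in polynomial time admissible contents for the classes that add up to it and break $E$. In each construction below we specify one of $\alpha,\beta,\gamma$ and divide the other two by Lemma~\ref{split}.

\begin{lemma}\label{random}
Let $y\ge t_0$, let $X$ be a non-empty set, and let $\beta_0\in\Z_2^d$. Suppose we are given at most $y^2$ pairs $(P,Q)$ of subsets of $X$, each with $|P\triangle Q|\ge y^{1/6}$. In polynomial time we can find a map $\beta:X\to\Z_2^d$ with sum $\beta_0$ such that, for every pair, there is a coordinate $j$ for which $P$ and $Q$ contain different numbers of elements with $\beta_j=1$.
\end{lemma}

\begin{proof}
Choose the values of one coordinate independently and uniformly. For a pair with $|P\triangle Q|=s$, the two numbers agree with probability at most $\binom s{\lfloor s/2\rfloor}2^{-s}\le s^{-1/2}$. After conditioning on the required parity of the sum, this probability is at most $2y^{-1/12}\le y^{-1/20}$.

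Given a partial assignment, the conditional probability is computed by dynamic programming on the difference of the two numbers and the parity. The method of conditional expectations~\cite{AS} thus finds a coordinate that fails on at most a fraction $y^{-1/20}$ of the pairs not yet settled. After $60$ coordinates, no pair remains.
\end{proof}

\begin{lemma}\label{basic}
A proper parabolic $E$ on $Y$, with $t$ classes of size $m$, is breakable in each of the following cases:
\begin{itemize}
\item[(a)] $t\le t_0$;
\item[(b)] $m\ge|Y|^{1/20}$;
\item[(c)] $E$ is maximal and its quotient has at least three basis relations.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Give the classes the values $c+1,\dots,c+t$ in $\Z_p$. They are different, and since $t$ is invertible modulo $p$, we can choose $c$ to obtain any sum. In the other two cases we may now assume that $t>t_0$.

(b) Here $m\ge2^{10}$ and $t\le m^{19}$. Put $\rho=\lceil m^{1/3}\rceil$. Since $(2\rho+1)^d>t$, there are distinct integer vectors $v_1,\dots,v_t\in[-\rho,\rho]^d$ with sum zero: take opposite pairs, and add the zero vector if $t$ is odd. Write the prescribed $\gamma$ as $u_1+\dots+u_t$ with $u_i-\lfloor\gamma/t\rfloor\in\{0,1\}^d$. Give class $i$ the vector $u_i+2v_i$. These vectors are distinct and add up to $\gamma$.

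Each coordinate of $\gamma$ is within $\sqrt{tm}+1$ of $tm/2$. So each coordinate of $u_i+2v_i$ differs from $m/2$ by at most
\[ \sqrt{m/t}+1/t+1+2\rho\ \le\ \sqrt m/10+2m^{1/3}+4\ \le\ \sqrt m, \]
and the vectors are admissible.

(c) Let $X\ne X'$ be classes. By Lemma~\ref{babai}, there are at least $t^{1/4}$ classes $Z$ for which $(X,Z)$ and $(X',Z)$ lie in different basis relations of the quotient. Regard each such $Z$ as an edge joining these two relations. A greedy cut containing half of the edges yields a relation $T$ of the quotient with $|T(X)\triangle T(X')|\ge t^{1/4}/2\ge t^{1/6}$.

Apply Lemma~\ref{random}, with $y=t$, to the pairs $(T(X),T(X'))$ obtained in this way. The preimage of each $T$ is a relation of $\X$. In an informed $\Y$, the points whose class has $\beta_j=1$ form a union of fibers. By (C1), points of $X$ and points of $X'$ lie in different $\Y$-fibers.
\end{proof}

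A basis relation $R\subseteq Y\times Y'$ is \emph{minor} if $|R|\le|Y||Y'|/2$. Let $\Gamma(\X)$ be the graph that joins two distinct points when their pair lies in a minor relation. The next theorem is the structural core of the proof. It says that signals make progress unless this graph is disconnected.

\begin{theorem}\label{connected}
If $\X$ has at least two points and $\Gamma(\X)$ is connected, then a breakable parabolic can be found in polynomial time.
\end{theorem}

\begin{proof}
A one-point fiber would be isolated in $\Gamma(\X)$, so there is none. On each fiber $Y$ compute a maximal proper parabolic $E_Y$, with $t_Y$ classes of size $m_Y$. We stop as soon as we meet a parabolic covered by Lemma~\ref{basic}. We may therefore assume that $|Y|>t_0$, that $m_Y<|Y|^{1/20}$, and that the quotient by $E_Y$ has just two basis relations.

Consider a basis relation $S\subseteq Y\times Y$ outside $E_Y$. It meets $X\times X'$ for every two distinct classes $X,X'$. So there are at most $m_Y^2$ such relations, and each has valency at least $(t_Y-1)/m_Y>|Y|^{4/5}$. Consequently,
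\begin{equation}\label{gap}
\text{every relation in $Y\times Y$ of valency at most $|Y|^{4/5}$ is contained in $E_Y$.}
\end{equation}
The parabolic generated by $S$ has classes larger than $|Y|^{4/5}$. By Lemma~\ref{basic}(b), we may assume that it is not proper, that is, that $S\cup S^{-1}$ connects $Y$. There are at most $m_Y^2+m_Y\le2m_Y^2$ basis relations in $Y\times Y$, so by (C1) this graph has diameter less than $2m_Y^2$.

Now consider the minor relations $R\subseteq Y\times Y'$ with $|Y|\le|Y'|$, where $Y=Y'$ is allowed. Write $y=|Y'|$, and let $a$ and $b$ be the valencies of $R$ and $R^{-1}$. Then $a|Y|=by$, so $b\le a$.

\smallskip
\emph{Case 1: some such $R$ has $a\ge y^{1/3}$.} For $x,x'\in Y$ put $\delta(x,x')=|R(x)\setminus R(x')|$. This is a pseudometric that takes a constant value $\delta_S$ on each basis relation $S$. We claim that $\delta_S=0$ or $\delta_S\ge a/(4m_Y^2)$.

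Suppose first that $S\subseteq E_Y$. The number $c$ of points $x'\in S(x)$ with $(x',z)\notin R$ is the same for all $(x,z)\in R$. Double counting gives $|S(x)|\,\delta_S=ac$. Since $|S(x)|\le m_Y$, either $\delta_S=0$ or $\delta_S\ge a/m_Y$. Suppose next that $S$ is outside $E_Y$. Then all values of $\delta$ are at most $2m_Y^2\delta_S$, by the bound on the diameter. The average of $\delta(x,\cdot)$ is $a(1-b/|Y|)$, which is at least $a/2$ because $R$ is minor. The claim follows.

Let $F$ be the parabolic on $Y'$ that relates $z$ and $z'$ when $R^{-1}(z)=R^{-1}(z')$. It is proper, since $R\ne Y\times Y'$. By Lemma~\ref{basic}(b), we may assume that its classes have fewer than $y^{1/20}$ points. Each set $R(x)$ is a union of $F$-classes. By the claim, two different sets $R(x)$ and $R(x')$ differ in at least
\[ \frac{a}{4m_Y^2\,y^{1/20}}\ \ge\ \frac{y^{11/60}}4\ \ge\ y^{1/6} \]
classes. Apply Lemma~\ref{random} to the set of $F$-classes and these pairs.

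We show that the resulting contents break $F$. Let $\Y$ be informed. By (C1), points $x,x'$ with $R(x)\ne R(x')$ lie in different $\Y$-fibers. Hence every set $R^{-1}(z)$ is a union of $\Y$-fibers. If $z'$ is in the $\Y$-fiber of $z$, then (C1) gives $|R^{-1}(z')\cap R^{-1}(z)|=b$, so $(z,z')\in F$. Thus $F$ is breakable.

\smallskip
\emph{Case 2: every such $R$ has $a<y^{1/3}$.} We derive a contradiction. For each $R$ we have $|Y|=by/a>y^{2/3}$. The composite relation $R^{-1}E_YR$ on $Y'$ has valency at most $b\,m_Y\,a<y^{4/5}$, so it lies in $E_{Y'}$ by~(\ref{gap}). In other words, $R$ maps each class of $E_Y$ into a single class of $E_{Y'}$. In particular, $b\le a\le m_{Y'}<y^{1/20}$. Then $RE_{Y'}R^{-1}$ has valency less than $y^{3/20}<|Y|^{4/5}$, so it lies in $E_Y$. Thus every minor relation, in either direction, maps classes into classes.

Take a walk in $\Gamma(\X)$ between two points $x,x'$ of the same fiber $Y$, and compose the minor relations along it. The composite contains $(x,x')$ and maps $x$ into a single class, so its valency is at most $m_Y$. By~(\ref{gap}), $(x,x')\in E_Y$. Since $E_Y$ is proper, $\Gamma(\X)$ is disconnected, contrary to assumption.
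\end{proof}

\subsection{The recursion}

A \emph{piece} of $G$ is a non-empty set $W\subseteq V$ with a partition $\PP$ such that, for $x\in W$ and $z\notin W$, the color $\chi(x,z)$ depends only on $z$ and the part containing $x$. We regard a piece as a structure on $W$ in which each point is also marked with its part.

When $\Gamma$ is disconnected, its components may be interchangeable, and we must give them inequivalent labelings. For this reason the recursion returns many labelings rather than one. Their number is measured by the non-increasing function
\[ \eta(y)=0.1+\frac{1.2}{\sqrt{\max\{y,2\}}},\qquad 0.1<\eta(y)<0.95. \]

\begin{theorem}\label{recursion}
Let $(G,w)$ be irreducible, let $(W,\PP)$ be a piece, and prescribe an admissible content for each part of $\PP$. In polynomial time we can compute a list of at most $n^2$ $w^+$-labelings of $W$ with these contents such that
\begin{itemize}
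\item[(i)] each labeled piece has discrete closure;
\item[(ii)] no two of the labeled pieces are isomorphic;
\item[(iii)] the list has at least $\min\{n^2,\ w^+(W)^{\eta(|W|)}\}$ entries.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $|W|$ and, for fixed $W$, downward induction on $|\PP|$. If $W=\{x\}$, the content is a signal, and we pair it with each number up to $\min\{n^2,q(x)\}$. Otherwise compute the closure $\X$ of the piece, and divide the prescribed contents among the fibers by Lemma~\ref{split}.

\medskip
\noindent$\bullet$ \emph{When $\Gamma(\X)$ is connected.} Use Theorem~\ref{connected} to find a parabolic $E$ on a fiber $Y$ and contents that break it. Let $\PP'$ be the partition into fibers, with $Y$ replaced by the classes of $E$. Return the list for $(W,\PP')$. Property (iii) is inherited.

Let $\Y$ be the closure of $(W,\PP)$ labeled by an entry of the list. It is informed, by (C1), so the classes of $E$ are unions of its fibers. Hence $\Y$ refines the closure of the labeled piece $(W,\PP')$, which is discrete. This proves (i).

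An isomorphism between two entries, viewed as labelings of $(W,\PP)$, preserves each basis relation of $\X$. So it permutes the classes of $E$ and preserves their contents. It is therefore an automorphism of the structure obtained from $\X$ by marking each point of $Y$ with the content of its class. The closure of that structure is informed, so the isomorphism fixes every class. It thus preserves each part of $\PP'$, and (ii) follows by induction.

\medskip
\noindent$\bullet$ \emph{When $\Gamma(\X)$ is disconnected.} For fibers $Y,Y'$, at most one basis relation in $Y\times Y'$ is not minor. So the color of a pair of points in different components depends only on their fibers. This has two consequences. First, each component, partitioned by the fibers, is a piece. Second, isomorphic components are exchangeable in $G$; here and below, an isomorphism of components must preserve the fibers of $\X$. Divide the contents by Lemma~\ref{split}, and compute a list for each component.

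Lying in the same component is a relation of $\X$. By (C1), two components that meet a common fiber meet every fiber in equally many points. We call such components \emph{similar}. They have the same size and the same value of $w^+$.

For each similarity class we now hold rounds. In a round, each member in turn picks an entry from its list that is not isomorphic to any labeled component picked so far. By (i) and (C2), this can be checked in polynomial time. We stop when some member cannot pick, and we discard the unfinished round. The output consists of the labelings of $W$ that use one picked entry on each component, truncated to $n^2$ labelings.

\smallskip
\emph{Proof of (i).} Let $\Y$ be the closure of an output labeling. Lying in the same component is a relation of $\Y$, so the restriction of $\Y$ to a component is coherent. It refines the closure of that labeled component, and is therefore discrete. Thus a component meets each $\Y$-fiber at most once.

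Suppose that different components $B$ and $B'$ meet a common $\Y$-fiber. Then they meet the same $\Y$-fibers. Let $u\mapsto u'$ match the points of $B$ and $B'$ that share a fiber. If $u,v\in B$ and $(u,v)$ lies in a basis relation $R$ of $\Y$, then $R(u')$ is non-empty, lies in $B'$, and lies in the fiber of $v$. Hence $(u',v')\in R$. So the matching is an isomorphism of labeled components, which the rounds excluded. Therefore $\Y$ is discrete.

\smallskip
\emph{Proof of (ii).} An isomorphism between two outputs preserves the fibers of $\X$ and permutes the components. Different picks are never isomorphic, so the two outputs use the same picks.

\smallskip
\emph{Proof of (iii).} Consider a similarity class with $t$ members, each of size $m$ and with $w^+$-value $Q$. Let $\mu\le t$ be the largest number of members that are pairwise isomorphic without labels. If all lists in the class have length at least $\mu r$, then $r$ rounds are completed. Indeed, whenever a member picks in those rounds, fewer than $\mu r$ picks have been made on components isomorphic to it, and each of them excludes at most one entry of its list.

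If $t=1$, the whole list is picked, giving at least $\min\{n^2,Q^{\eta(|W|)}\}$ choices. If $t\ge2$ and $Q^{\eta(m)}\ge n^2$, then the lists have length $n^2\ge\mu n$. So $n$ rounds are completed, and this class alone gives $n^t\ge n^2$ choices.

In the remaining case, $t\ge2$ and $Q^{\eta(m)}<n^2$. Then $Q<n^{20}$, so the members are light. Irreducibility now gives $\mu<\tau(m)$. It also gives $m\ge2$, because similar one-point components would be twins. Since $Q\ge k^m$,
\[ \log Q^{\,\eta(m)-\eta(tm)}\ \ge\ 1.2\,(1-t^{-1/2})\sqrt m\,\log k . \]
For $t\le100$, the right side exceeds $\log200$. For $t>100$, it is at least $1.08\sqrt m\log k$. This exceeds $1+10\log m$, and it exceeds $1+1.5\log k$ because $1.08\sqrt2>1.52$. In both cases the right side is at least $\log(2\mu)$. As $tm\le|W|$, every list in the class has length at least
\[ Q^{\eta(m)}\ \ge\ 2\mu\,Q^{\eta(tm)}\ \ge\ \mu\,\bigl\lceil Q^{\eta(|W|)}\bigr\rceil . \]
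So each member makes at least $Q^{\eta(|W|)}$ picks. In all three cases every component makes at least one pick, and multiplying over the classes proves (iii).

\smallskip
Finally, each recursive step either refines the partition or splits the set. The recursion tree therefore has at most $n$ leaves and depth at most $n^2$. The work at each node is polynomial.
\end{proof}

\noindent\emph{ApproxDist$(G,k)$.} We can now state the whole algorithm.
\begin{enumerate}
\item Give every vertex of $G$ weight $k$.
\item While the current structure has twins or a long light bundle, apply Lemma~\ref{twins} or Theorem~\ref{collapse}. If either one rejects, report that $D(G)>k$ and stop.
\item Apply Theorem~\ref{recursion} to the remaining structure, with the one-part partition and any admissible content. Take the first labeling on the list.
\item Undo the reductions in reverse order by (R2), and return the resulting labeling of $G$.
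\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Every reduction lowers the number of points, so Step 2 makes at most $n$ iterations and the running time is polynomial. If $D(G)\le k$, then by (R1) each structure in Step 2 has a distinguishing labeling within its weights, and no rejection occurs. So a rejection is always correct. If there is none, the labeling of Step 3 is distinguishing by (C2). Step 4 then yields a distinguishing labeling of $G$ with labels at most $k^+=k+1$.

For the last assertion, run \emph{ApproxDist} for $k=k_0,k_0+1,\dots$ until it returns a labeling. This happens no later than $k=\max\{D(G),k_0\}$.
\end{proof}

\section{Final Comments}

We have shown that one extra label makes large distinguishing numbers tractable on all graphs. The result extends to the counting problem behind~\cite{ACD}. Let $D(G,k)$ be the number of distinguishing $k$-labelings of $G$ up to automorphism.

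\begin{corollary}
Given a graph $G$ and integers $k\ge k_0$ and $r\ge1$, we can either establish that $D(G,k)<r$ or construct $r$ inequivalent distinguishing $(k+1)$-labelings of $G$, in time polynomial in $r$ and the size of $G$.
\end{corollary}

\begin{proof}
Passing to the complement if necessary, assume that $G$ is connected. A labeling of $r$ disjoint copies of $G$ is distinguishing exactly when the copies carry inequivalent distinguishing labelings~\cite{Ch06}. Apply Theorem~\ref{main} to this union.
\end{proof}

The theorem also applies to the \emph{distinguishing index}~\cite{KP}, which is defined by labeling edges instead of vertices. By Whitney's theorem~\cite{Wh}, if $G$ is connected and has at least five vertices, each automorphism of its line graph is induced by exactly one automorphism of $G$. Running our algorithm on the line graph gives the same guarantee for the distinguishing index of $G$.

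The following simple reduction explains why the extra label is needed, however large $k_0$ is made.

\begin{theorem}\label{tight}
For every fixed $k\ge2$, testing whether a graph is rigid reduces in polynomial time to deciding whether $D(H)\le k$ for a graph $H$.
\end{theorem}

\begin{proof}
A graph with twins is not rigid, so let $G$ be twin-free. Form $H$ by replacing each vertex with $k$ pairwise non-adjacent copies and each edge with a complete bipartite graph. The twin classes of $H$ are the sets of copies, so a distinguishing $k$-labeling must use all $k$ labels on each of them. The automorphisms of $H$ that preserve a labeling of this form correspond bijectively to the automorphisms of $G$. Hence $D(H)\le k$ if and only if $G$ is rigid.
\end{proof}

The threshold $k_0$ comes mainly from reserving part of every label for a signal. For small $k$ there is no room to do this, and our argument gives only an additive constant. We therefore close with a question. Is there a polynomial-time algorithm that finds a distinguishing labeling with at most $D(G)+1$ labels for every graph $G$? In particular, given that $D(G)\le2$, can a distinguishing $3$-labeling be found efficiently?

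\end{document}
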